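\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Elementary Hardness Proofs for Promise Model Checking}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Complexity theory and logic}
\keywords{Model checking, promise constraint satisfaction, positive logic}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\AB}{(\rel A,\rel B)}
\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\paragr}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\logic}{\mathcal{L}}
\newcommand{\yes}{\mathtt{Yes}}
\newcommand{\no}{\mathtt{No}}
\newcommand{\Lspace}{\mathrm{L}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\LPMC}{\logic\mbox{-}\mathrm{PMC}}
\newcommand{\eao}{\{\exists,\land,\lor\}}
\newcommand{\efao}{\{\exists,\forall,\land,\lor\}}

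\begin{document}

\maketitle

\begin{abstract}
In a promise model checking problem, two finite structures are fixed, and one has to tell sentences that hold in the first from sentences that fail in the second. Asimi, Barto, and Butti proved that for existential positive equality-free sentences every such problem is trivial or NP-complete. Their proof depends, through the hardness of coloring rainbow colorable hypergraphs, on the PCP theorem.

We prove their dichotomy by a single short induction that uses only the NP-hardness of SAT. The idea is to substitute the input formula into itself once for each element of the second structure. The same idea works in the presence of universal quantifiers, where it proves PSPACE-completeness for one of the two classes of templates that they left open.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem asks whether a sentence built with $\exists$ and $\land$ holds in a fixed finite structure. Asimi, Barto, and Butti~\cite{ABB} studied what happens when other logical symbols are allowed and, at the same time, the structure is replaced by a pair of structures, a strong one and a weak one. Their main theorem classifies the resulting problems for the symbols $\exists,\land,\lor$. This paper gives an elementary proof of that theorem.

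Subsection~\ref{sub:mc} recalls how hardness is proved for a single structure, Subsection~\ref{sub:pmc} shows why that argument fails for a pair, and Subsection~\ref{sub:contrib} explains how we repair it.

\subsection{Model checking over a fixed structure}\label{sub:mc}

Fix a finite structure $\rel A$ and a set $\logic$ of quantifiers and connectives. For $\logic=\eao$, deciding whether an $\logic$-sentence holds in $\rel A$ is in $\Lspace$ (logarithmic space) or is $\NP$-complete~\cite{Martin}. For $\logic=\efao$, it can also be $\coNP$-complete or $\PSPACE$-complete~\cite{MM}.

Bodirsky, Hermann, and Richoux~\cite{BHR} isolated a simple reason for $\NP$-hardness. Suppose that two formulas $\alpha$ and $\beta$ are satisfiable in $\rel A$ separately, but not together. Then they can play the roles of a propositional variable and its negation, which gives a reduction from SAT. Bodirsky, Kozik, Madelaine, Martin, and Wrona~\cite{BKMMW} extended this argument to both quantifiers, by simulating each propositional variable with a block of quantified variables.

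\subsection{Model checking with a promise}\label{sub:pmc}

In the promise problem over $\AB$, we must accept the sentences true in $\rel A$ and reject the sentences false in $\rel B$. The argument above now calls for formulas $\alpha,\beta$ that are separately satisfiable in $\rel A$ and not jointly satisfiable in $\rel B$. There may be none.

\begin{example}\label{ex:unary}
Consider the following structures from~\cite{ABB}, with unary relations $U_1,U_2,U_3$:
\[
\rel A=(\{1,2,3\};\ \{1\},\{2\},\{3\}),\qquad
\rel B=(\{1,2,3\};\ \{2,3\},\{1,3\},\{1,2\}).
\]
Thus $U_i(x)$ means $x=i$ in $\rel A$ and $x\neq i$ in $\rel B$. Suppose that two assignments satisfy $\{\land,\lor\}$-formulas $\alpha$ and $\beta$, respectively, in $\rel A$. Give each variable a value that neither assignment gives it. The new assignment satisfies $\alpha\land\beta$ in $\rel B$.
\end{example}

The proof in~\cite{ABB} takes a different route. It characterizes definability by multi-homomorphisms and then invokes a theorem of Guruswami and Lee~\cite{GL} on rainbow colorable hypergraphs, which rests on the PCP theorem. For the related hypergraph coloring theorem of Dinur, Regev, and Smyth~\cite{DRS}, a proof without the PCP theorem is known~\cite{Wrochna,NVWZ}. It uses the combinatorial gap theorem of Barto and Kozik~\cite{BK} and Lov\'asz's theorem on Kneser graphs. We need none of these tools.

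\subsection{Contributions}\label{sub:contrib}

Theorem~\ref{thm:main} is the dichotomy of~\cite[Section~4.2]{ABB}, and its whole proof is in Section~\ref{sec:existential}. We keep the substitution of~\cite{BHR}, but we let $\alpha$ \emph{depend on the SAT instance}. It then needs to be satisfiable only when the instance is, so it can be built from the output of a weaker reduction. Each round of substitution rules out one more element of $\rel B$. The gadget for one round consists of disjoint copies and a constraint for each transversal. This pattern is borrowed from Zykov's construction of triangle-free graphs of large chromatic number~\cite{Zykov}. Excluding colors one at a time also appears, in a different form, in~\cite{DRS,Wrochna}.

Section~\ref{sec:positive}, which is not needed for the dichotomy, applies the same idea to $\logic=\efao$. It recovers the other lower bounds of~\cite{ABB}. It also proves $\PSPACE$-completeness for a class of templates, including Example~\ref{ex:unary}, for which~\cite{ABB} gives $\NP$- and $\coNP$-hardness and leaves the exact complexity open. To our knowledge this is new. The authors of~\cite{BKMMW} treat some promise templates, but report that they do not settle the open cases of~\cite{ABB}. Figure~\ref{fig:results} lists the results; A- and E-smuhoms are defined in Subsection~\ref{sub:relations}.

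\begin{figure}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\logic$ & Condition & Complexity & First proved\\
\hline\hline
$\eao$ & constant homomorphism & constant time & \cite{ABB}\\
 & no constant homomorphism & $\NP$-complete & \cite{ABB}\\
\hline
 & no E-smuhom & $\NP$-hard & \cite{ABB}\\
$\efao$ & no A-smuhom & $\coNP$-hard & \cite{ABB}\\
 & no E-smuhom, no A-smuhom & $\PSPACE$-complete & here\\
\hline
\end{tabular}
\caption{Results proved in this paper.}\label{fig:results}
\end{center}
\end{figure}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, so that $[0]=\emptyset$.

\paragr{Structures.}
Signatures are finite, nonempty, and relational. Following the conventions of~\cite{ABB}, a structure $\rel A$ has a finite universe $A$ with $|A|\geq 2$, and it interprets each symbol $R$, of arity $r\geq 1$, by a relation $\emptyset\neq R^{\rel A}\subsetneq A^r$. For structures in the same signature, a \emph{homomorphism} from $\rel A$ to $\rel B$ is a map $A\to B$ that sends each $R^{\rel A}$ into $R^{\rel B}$ coordinatewise.

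\paragr{Promise model checking.}
An \emph{$\logic$-formula} is built from atomic formulas $R(x_1,\dots,x_r)$ using the symbols in $\logic$. Equality is not available unless it is listed in $\logic$. A pair $\AB$ of structures in the same signature is an \emph{$\LPMC$ template} if every $\logic$-sentence true in $\rel A$ is true in $\rel B$. The $\yes$-instances of the problem $\LPMC\AB$ are the $\logic$-sentences true in $\rel A$, and its $\no$-instances are those false in $\rel B$. On other inputs, any answer is allowed.

\paragr{Reductions.}
A reduction is a logarithmic space map that sends $\yes$-instances to $\yes$-instances and $\no$-instances to $\no$-instances. We use the following textbook facts~\cite{Papadimitriou}. Logarithmic space maps are closed under composition. Satisfiability of propositional CNF formulas (SAT) is $\NP$-hard. Truth of prenex quantified Boolean sentences with a CNF matrix (QBF) is $\PSPACE$-hard. We may assume that a CNF formula has at least one clause and no empty clause.

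\section{Existential positive fragment}\label{sec:existential}

Throughout this section, $\logic=\eao$.

\subsection{The reduction}

\begin{lemma}\label{lem:main}
Let $\rel A$ and $\rel B$ be structures in the same signature, with $B=[l]$. Suppose that for every $b\in B$ there is a symbol $R$ with $(b,\dots,b)\notin R^{\rel B}$. Then, for each $b\in\{0,\dots,l\}$, a CNF formula $\theta$ can be transformed in logarithmic space into a $\{\land,\lor\}$-formula $\phi_b$ such that
\begin{enumerate}
\item if $\theta$ is satisfiable, then $\phi_b$ is satisfiable in $\rel A$;
\item if $\theta$ is unsatisfiable, then no assignment with values in $[b]$ satisfies $\phi_b$ in $\rel B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $b$. Let $\phi_0$ be any atomic formula with distinct variables. Item~1 holds because relations are nonempty, and item~2 is vacuous.

For $b\geq 1$, choose $R$, of arity $r$, with $(b,\dots,b)\notin R^{\rel B}$. Take $r$ copies of $\phi_{b-1}$ whose sets of variables $X_1,\dots,X_r$ are pairwise disjoint, and put
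\begin{equation}\label{eq:gadget}
\alpha=\bigwedge_{i=1}^{r}\phi_{b-1}(X_i),
\qquad
\beta=\bigwedge_{x_1\in X_1,\,\dots,\,x_r\in X_r}R(x_1,\dots,x_r).
\end{equation}
For each variable $p$ of $\theta$, make a copy $(\alpha_p,\beta_p)$ of the pair $(\alpha,\beta)$. The formulas $\alpha_p$ and $\beta_p$ share their variables, and different pairs share none. Obtain $\phi_b$ from $\theta$ by replacing each positive literal $p$ with $\alpha_p$ and each negative literal $\neg p$ with $\beta_p$.

\emph{Item 1.} Suppose that $\theta$ is satisfiable. Then $\alpha$ is satisfiable in $\rel A$, by induction and because the $X_i$ are disjoint. So is $\beta$: take $(a_1,\dots,a_r)\in R^{\rel A}$ and give every variable in $X_i$ the value $a_i$. Now fix a satisfying assignment of $\theta$. Satisfy $\alpha_p$ if $p$ is true, and satisfy $\beta_p$ if $p$ is false. The replacement of every true literal then holds, so $\phi_b$ holds.

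\emph{Item 2.} Suppose that $\theta$ is unsatisfiable. No assignment with values in $[b]$ satisfies both $\alpha$ and $\beta$ in $\rel B$. Indeed, by induction, $\alpha$ forces every $X_i$ to contain a variable with value $b$, and these $r$ variables violate a conjunct of $\beta$. Now assume that an assignment with values in $[b]$ satisfies $\phi_b$ in $\rel B$. Declare $p$ true exactly when $\alpha_p$ holds. Then $p$ is false whenever $\beta_p$ holds, so every literal whose replacement holds is true. Hence $\theta$ is satisfied, a contradiction.

Finally, $\phi_b$ is computable from $\theta$ and $\phi_{b-1}$ in logarithmic space. Name the copies of a variable $x$ by triples $(p,i,x)$. Then $\alpha_p$ is printed in $r$ passes over $\phi_{b-1}$, and $\beta_p$ by $r$ nested loops over its variables. The arities and the number of rounds are bounded in terms of $\rel B$ alone. Therefore $\phi_b$ is computable from $\theta$ in logarithmic space, and in particular has polynomial size.
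\end{proof}

\subsection{Complexity classification}

\begin{theorem}[Asimi, Barto, and Butti~\cite{ABB}]\label{thm:main}
Let $\logic=\eao$. For an $\LPMC$ template $\AB$, the problem $\LPMC\AB$ is solvable in constant time, and hence in $\Lspace$, if some homomorphism from $\rel A$ to $\rel B$ is constant. In all other cases it is $\NP$-complete.
\end{theorem}

\begin{proof}
The relations of $\rel A$ are nonempty, so the constant map with value $b$ is a homomorphism exactly when every relation of $\rel B$ contains $(b,\dots,b)$. If there is such a $b$, then setting all variables to $b$ shows that every $\logic$-sentence holds in $\rel B$. We can therefore always answer $\yes$.

If there is no such $b$, then Lemma~\ref{lem:main} applies. Mapping $\theta$ to the existential closure of $\phi_l$ is a reduction from SAT. The problem is in $\NP$, since truth in $\rel A$ can be certified by the values of the quantified variables.
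\end{proof}

\section{Positive fragment}\label{sec:positive}

From now on $\logic=\efao$, and $\AB$ is an $\LPMC$ template with $A=[k]$ and $B=[l]$.

\subsection{Two definable relations}\label{sub:relations}

We recall some terminology from~\cite{ABB}. A \emph{surjective multi-homomorphism}, or \emph{smuhom}, from $\rel A$ to $\rel B$ assigns to each $a\in A$ a nonempty set $f(a)\subseteq B$. These sets must cover $B$, and $f(a_1)\times\dots\times f(a_r)\subseteq R^{\rel B}$ must hold whenever $(a_1,\dots,a_r)\in R^{\rel A}$. It is an \emph{A-smuhom} if some $f(a)$ equals $B$, and an \emph{E-smuhom} if the sets $f(a)$ have a common element.

We also use De Morgan duality. Let $\compl{\rel E}$ be the structure $\rel E$ with all relations complemented. Let $\phi^*$ be $\phi$ with $\exists$ and $\forall$ exchanged and with $\land$ and $\lor$ exchanged. An assignment satisfies $\phi^*$ in $\rel E$ exactly when it falsifies $\phi$ in $\compl{\rel E}$. Consequently, $(\compl{\rel B},\compl{\rel A})$ is a template, and $\phi\mapsto\phi^*$ maps its $\yes$-instances to $\no$-instances for $\AB$, and its $\no$-instances to $\yes$-instances. Moreover, if $g$ is an E-smuhom from $\compl{\rel B}$ to $\compl{\rel A}$, then $a\mapsto\{b: a\in g(b)\}$ is an A-smuhom from $\rel A$ to $\rel B$.

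The next proof uses a canonical formula of the kind found in~\cite{MM} and~\cite[Section~5.2]{ABB}.

\begin{lemma}\label{lem:relations}
\begin{enumerate}
\item If there is no E-smuhom from $\rel A$ to $\rel B$, then some $\logic$-formula $\rho$ holds on at least one tuple in $\rel A$ and on no constant tuple in $\rel B$.
\item If there is no A-smuhom from $\rel A$ to $\rel B$, then some $\logic$-formula $\sigma$ holds on all constant tuples in $\rel A$ and fails on at least one tuple in $\rel B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\colon[l]\to[k]$, let $\rho_h$ be the conjunction of all atomic formulas in the variables $x_1,\dots,x_k,y_1,\dots,y_l$ that hold in $\rel A$ under $x_i\mapsto i$, $y_j\mapsto h(j)$. Put
\[
\rho(x_1,\dots,x_k)=\forall y_1\dots\forall y_l\ \bigvee_{h\colon[l]\to[k]}\rho_h.
\]
Then $\rel A\vDash\rho(1,\dots,k)$, as we can take $h(j)$ to be the value of $y_j$. Suppose that $\rel B\vDash\rho(b,\dots,b)$. Then some $\rho_h$ holds in $\rel B$ under $x_i\mapsto b$, $y_j\mapsto j$. Define $f(a)=\{b\}\cup h^{-1}(a)$. Whenever $d\in f(a)$, some variable has value $a$ in the first assignment and value $d$ in the second. So, for $\tuple a\in R^{\rel A}$ and $\tuple d\in f(a_1)\times\dots\times f(a_r)$, a conjunct of $\rho_h$ yields $\tuple d\in R^{\rel B}$. Thus $f$ is an E-smuhom, a contradiction.

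For item~2, apply item~1 to $(\compl{\rel B},\compl{\rel A})$ and take $\sigma=\rho^*$.
\end{proof}

In a hardness proof we may treat $\rho$ and $\sigma$ as relation symbols $R$ and $S$, because their fixed definitions can be substituted back in logarithmic space. The new relations obey our conventions. Each is nonempty in $\rel A$ and proper in $\rel B$, and the template property, applied to its existential and universal closures, makes it nonempty in $\rel B$ and proper in $\rel A$.

\subsection{Hardness}

We view a prenex sentence as a game. Eve chooses the values of the existential variables and Adam those of the universal ones, in the order of the prefix. The sentence is true if Eve can force the matrix to hold, and false if Adam can force it to fail. The following version of Lemma~\ref{lem:main} keeps one counter for each player.

\begin{lemma}\label{lem:game}
Suppose that there are symbols $R$ and $S$, of arities $r$ and $s$, such that $R^{\rel B}$ contains no constant tuple and $S^{\rel A}$ contains all constant tuples. Then, for $0\leq a\leq k$ and $0\leq b\leq l$, a QBF instance $\theta$ can be transformed in logarithmic space into a prenex $\logic$-sentence $\phi_{a,b}$ such that
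\begin{enumerate}
\item if $\theta$ is true, then in $\rel A$ Eve can force the outcome ``the matrix holds, or Adam has played a value greater than $a$'';
\item if $\theta$ is false, then in $\rel B$ Adam can force the outcome ``the matrix fails, or Eve has played a value greater than $b$''.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $a+b$. For $a=0$, take $\exists z\,\forall y_1\dots\forall y_s\ S(y_1,\dots,y_s)$. Item~1 is trivial, and for item~2 Adam plays a tuple outside $S^{\rel B}$. Symmetrically, for $b=0<a$, take $\forall z\,\exists x_1\dots\exists x_r\ R(x_1,\dots,x_r)$. The dummy variable $z$ ensures that all our sentences have variables of both kinds.

For $a,b\geq 1$, we define two kinds of \emph{blocks}. Each consists of a quantifier prefix and two quantifier-free formulas $\alpha,\beta$.
\begin{itemize}
\item For an \emph{$\exists$-block}, take $r$ copies of $\phi_{a,b-1}$ with disjoint variables and concatenate their prefixes. Let $X_i$ be the set of existential variables of the $i$-th copy. Let $\alpha$ be the conjunction of the $r$ matrices, and let $\beta=\bigwedge_{\tuple x\in X_1\times\dots\times X_r}R(\tuple x)$.
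\item For a \emph{$\forall$-block}, take $s$ copies of $\phi_{a-1,b}$ with disjoint variables and concatenate their prefixes. Let $Y_i$ be the set of universal variables of the $i$-th copy. Let $\alpha$ be the disjunction of the $s$ matrices, and let $\beta=\bigvee_{\tuple y\in Y_1\times\dots\times Y_s}S(\tuple y)$.
\end{itemize}
To obtain $\phi_{a,b}$, replace each quantifier $Qp$ of $\theta$ with the prefix of a fresh $Q$-block. In the matrix of $\theta$, replace the literals $p$ and $\neg p$ with the formulas $\alpha_p$ and $\beta_p$ of that block, respectively. As before, the construction takes a constant number of logarithmic space steps.

\emph{Item 1.} Let $\theta$ be true. We need only consider plays in which all of Adam's values are at most $a$. Eve simulates a play of $\theta$ in which she follows a winning strategy. By the end of the block of $p$, she will have given $p$ a truth value such that the replacement of the true literal, $p$ or $\neg p$, holds.

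In an $\exists$-block, her strategy for $\theta$ prescribes the value of $p$. If it is true, she makes $\alpha_p$ hold by using item~1 for $\phi_{a,b-1}$ in every copy. If it is false, she makes $\beta_p$ hold by fixing a tuple of $R^{\rel A}$ and playing its $i$-th entry throughout $X_i$.

In a $\forall$-block, she uses item~1 for $\phi_{a-1,b}$ in every copy. If $\alpha_p$ holds at the end, she records that her opponent has set $p$ to true. Otherwise all $s$ matrices fail, so every $Y_i$ contains a variable with value greater than $a-1$, that is, equal to $a$. As $(a,\dots,a)\in S^{\rel A}$, the formula $\beta_p$ holds, and she records that $p$ is false.

Eve wins the simulated play. So every clause of $\theta$ has a true literal, and the matrix of $\phi_{a,b}$ holds.

\emph{Item 2.} Let $\theta$ be false, and consider plays in which all of Eve's values are at most $b$. Adam simulates a winning play of $\theta$, ensuring that the replacement of each false literal fails.

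In a $\forall$-block, to set $p$ to false he makes $\alpha_p$ fail, using item~2 for $\phi_{a-1,b}$ in every copy. To set $p$ to true he makes $\beta_p$ fail, by fixing a tuple outside $S^{\rel B}$ and playing its $i$-th entry throughout $Y_i$.

In an $\exists$-block, he uses item~2 for $\phi_{a,b-1}$ in every copy. If $\alpha_p$ fails, he records that $p$ is false. Otherwise every $X_i$ contains a variable with value $b$. Then $\beta_p$ fails, and he records that $p$ is true.

At the end, some clause of $\theta$ has only false literals, so the matrix of $\phi_{a,b}$ fails.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\logic=\efao$. For an $\LPMC$ template $\AB$, the problem $\LPMC\AB$ is
\begin{enumerate}
\item $\NP$-hard if there is no E-smuhom from $\rel A$ to $\rel B$;
\item $\coNP$-hard if there is no A-smuhom from $\rel A$ to $\rel B$;
\item $\PSPACE$-complete if there is neither.
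\end{enumerate}
\end{theorem}

\begin{proof}
For item~1, apply Lemma~\ref{lem:main} with the relation defined by $\rho$ in Lemma~\ref{lem:relations}. Item~2 follows from item~1 for $(\compl{\rel B},\compl{\rel A})$ by duality. For item~3, Lemma~\ref{lem:relations} supplies the relations required by Lemma~\ref{lem:game}. No element of $A$ exceeds $k$ and no element of $B$ exceeds $l$, so $\theta\mapsto\phi_{k,l}$ is a reduction from QBF. Recursive evaluation of the input in $\rel A$ takes polynomial space.
\end{proof}

\subsection{Consequences and examples}

The classification of the larger fragments is a special case of Theorem~\ref{thm:positive}.

\begin{corollary}[\cite{ABB}]
Let $\logic'$ consist of $\exists,\forall,\land,\lor$ and at least one of $=,\neq,\neg$. Then $\logic'\mbox{-}\mathrm{PMC}\AB$ is $\PSPACE$-complete for every $\logic'\mbox{-}\mathrm{PMC}$ template $\AB$.
\end{corollary}

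\begin{proof}
Depending on the extra symbol, expand both structures by equality, by disequality, or by the complement of one relation $R$. The result is an $\LPMC$ template whose sentences can be written as $\logic'$-sentences over $\AB$. It suffices to check that a smuhom $f$ of the expansion is neither an A-smuhom nor an E-smuhom.

With equality, the sets $f(a)$ are singletons that cover $B$, and $|B|\geq 2$. With disequality, they are nonempty and pairwise disjoint, and $|A|\geq 2$. Either property excludes both kinds of smuhom. With a complement, a common element $b$ of the sets $f(a)$ would put $(b,\dots,b)$ in both $R^{\rel B}$ and its complement. If $f(a)=B$, then one of these two relations would contain all tuples, since $(a,\dots,a)$ lies in $R^{\rel A}$ or in its complement. Both are impossible.
\end{proof}

The pair in Example~\ref{ex:unary} is an $\LPMC$ template, and its complexity is singled out as an open problem in~\cite[Section~6]{ABB}. Each of its smuhoms satisfies $i\notin f(i)$ for all $i$, so it is neither an A-smuhom nor an E-smuhom. By Theorem~\ref{thm:positive}, the problem is $\PSPACE$-complete.

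\section{Conclusion}

The dichotomy for existential positive promise model checking follows from the $\NP$-hardness of SAT by iterating the gadget~\eqref{eq:gadget}. Since the reduction uses nested disjunctions, it does not reprove the theorem of Guruswami and Lee. It shows that the dichotomy does not need that theorem.

For the positive fragment, it is proved in~\cite[Section~5.3]{ABB} that an A-smuhom places the problem in $\NP$, an E-smuhom places it in $\coNP$, and a single smuhom of both kinds places it in $\Lspace$. Together with Theorem~\ref{thm:positive}, this leaves just one class of templates unclassified: those with an A-smuhom and an E-smuhom, but no smuhom that is both.

\end{document}
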